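\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tR}{\widetilde R}
\newcommand{\tL}{\widetilde L}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{Finite-time singularities in the information geometric regularization of compressible flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The information geometric regularization (IGR) of the compressible Euler equations was designed to keep solutions smooth without viscosity, by giving the manifold of flow maps a geodesically complete geometry. Global smoothness is known in one dimension without pressure. Whether it persists with pressure, or in higher dimensions, has remained open.

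We show that it fails in both cases. For a barotropic gas with pressure $\kappa\rho^\gamma$, $\gamma>1$, and any nonconstant analytic periodic datum of any size, the IGR solution forms a cusp whenever the regularization parameter $\alpha$ is small. Its lifespan converges to the Euler shock time as $\alpha\to0$. At fixed $\alpha$, all small nonconstant periodic data form cusps if $\gamma>1$, while all small periodic data give global smooth solutions if $\gamma=1$. In three dimensions, with or without pressure, explicit Gaussian data reach vacuum and infinite velocity in finite time, although the Euler solution with the same data is still smooth. In particular, the IGR geometry is geodesically incomplete in three dimensions.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Loss of regularity in the Euler equations}

Smooth solutions of the compressible Euler equations usually have a finite lifespan. In one dimension, the gradients of the Riemann invariants satisfy Riccati equations along characteristics, and compression drives them to $-\infty$ \cite{Lax,CPZ}. At that time the solution is typically still H\"older continuous, with exponent $1/3$ (see, e.g., \cite{NRSV}), and a shock develops afterward. Viscosity removes this singularity, but it also damps acoustic waves and other small-scale features. This motivates the search for inviscid regularizations with smooth solutions.

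\subsection{Information geometric regularization and global smoothness}

Cao and Sch\"afer \cite{CS1} interpret shock formation as geodesic incompleteness of the manifold of flow maps. Their information geometric regularization (IGR) changes the geometry by a logarithmic barrier, with the aim of making it complete. In Eulerian variables, this adds a nonlocal entropic pressure acting at a length scale $\sqrt\alpha$. The method has been used in very large simulations \cite{Wilfong,RWBS} and extended thermodynamically \cite{HIGR,TSG}.

The theoretical basis for its smoothness is the theorem of \cite{CS2}: in one dimension and without pressure, IGR has global strong solutions. With pressure, Barham, Tran, Southworth and Sch\"afer \cite{BTSS} constructed traveling shock profiles and found that their slope is infinite at the sonic point. They left open what happens to smooth initial data, noting that \cite{CS2} suggests the slope may diverge only as $t\to\infty$.

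We prove that the slope diverges in finite time. For small $\alpha$, it does so almost exactly when the Euler solution forms its shock. We also prove that in three dimensions IGR creates a vacuum singularity in a flow that is regular for the Euler equations. Thus the theorem of \cite{CS2} extends neither to polytropic gases nor to three dimensions. To our knowledge, these are the first singularity theorems for IGR.

\subsection{Wave-equation reduction}

Along particle paths, the IGR density solves a quasilinear wave equation forced by the entropic pressure. In one dimension, its principal part belongs to a family containing the variational wave equation \cite{GHZ,ChenShen,Sug1,Sug2}. The regularization cancels only part of the Riccati term of the Euler equations, and the remainder is proportional to $p''$.

The closest earlier result is due to Liu, Pego and Pu \cite{LPP}, who proved derivative blow-up for a class of small-energy solutions of a Hamiltonian regularization of the shallow water equations; see also \cite{GCJ,KKS}. As in \cite{GHZ,LPP}, we control one wave family by its flux through the characteristics of the other. Those works rely on a conserved $H^1$ energy. IGR has none, and this difference was proposed in \cite{CS2} as the reason it avoids cusps. Our data are also large and fixed as $\alpha\to0$, so the gradient must be followed through about $\log(1/\alpha)$ dyadic scales on which the nonlocal term is as large as the Riccati term. The main step is a space-time $L^2$ bound for the gradient that survives all these scales.

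Without pressure, the wave equation says that the density is nearly affine in time at scales below $\sqrt\alpha$, so it can head toward zero. In three dimensions a quadratic zero of the density, as a function of the particle label, occupies finite volume, and the entropic pressure is too weak to stop it. This resembles cavitation in elasticity \cite{Ball} and the incompleteness of Amari--Chentsov connections on spaces of densities \cite{BLM}.

\subsection{Paper overview}

In Section~\ref{sec:eq}, we derive the wave equation and state the main theorems. In Section~\ref{sec:cusp}, we prove a blow-up criterion that is uniform in $\alpha$ and deduce convergence of the lifespan. In Section~\ref{sec:small}, we treat small periodic data at fixed $\alpha$. In Section~\ref{sec:cav}, we prove cavitation in three dimensions. Appendix~\ref{app} records the local theory.

\section{A wave equation for the IGR density}\label{sec:eq}

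The barotropic IGR system of \cite{CS1} is
\begin{equation}\label{eq:IGR}
\begin{gathered}
D_t\rho+\rho\dv u=0,\qquad \rho D_tu+\nabla\big(p(\rho)+\Sigma\big)=0,\\
\rho^{-1}\Sigma-\alpha\dv(\rho^{-1}\nabla\Sigma)=\alpha g,\qquad g:=(\dv u)^2+\tr\big((Du)^2\big),
\end{gathered}
\end{equation}
where $D_t=\partial_t+u\cdot\nabla$. Setting $\Sigma=0$ in the first line gives the Euler equations. The divergence of the momentum equation reads
$D_t\dv u=(\dv u)^2-\dv(\rho^{-1}\nabla p)-\Sigma/(\alpha\rho)$. Hence
\begin{equation}\label{eq:wave}
D_t^2\rho=\rho\dv(\rho^{-1}\nabla p)+\Sigma/\alpha .
\end{equation}

\subsection{Characteristic form in one dimension}

Let $y$ be the mass coordinate, $v=1/\rho$, and $c(v)=\rho\sqrt{p'(\rho)}$. Then \eqref{eq:IGR} becomes
\begin{equation}\label{eq:lag}
v_t=u_y,\qquad u_t-c^2v_y=-\Sigma_y,\qquad v^2\Sigma-\alpha\Sigma_{yy}=2\alpha u_y^2/v .
\end{equation}
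Passing to the variables $(Ny,Nt)$ replaces $\alpha$ by $N^2\alpha$. Define
\[
w_\pm=u\mp\int_1^v c,\qquad R=\partial_yw_+,\qquad L=\partial_yw_-,\qquad D_\pm=\partial_t\pm c\,\partial_y,\qquad
k=-\frac{c'(v)}{c(v)}=\frac1v+\frac{\rho^2p''}{2p'} .
\]
Direct computation gives
\begin{gather}
D_\pm w_\pm=-\Sigma_y,\qquad D_+v=L,\qquad u_y=\tfrac12(R+L),\qquad c_y=\tfrac k2(R-L),\label{eq:basic}\\
R_t+(cR)_y=L_t-(cL)_y=f,\qquad f:=-\Sigma_{yy}=\frac{(R+L)^2}{2v}-\sigma,\qquad\sigma:=\frac{v^2\Sigma}{\alpha}.\label{eq:cons}
\end{gather}
Set $m=\sqrt c/v$, $\tR=mR$ and $\tL=mL$. Since $m'/m=-k/2-1/v$, this weight removes the product $RL$ from $D_+R$:
\begin{equation}\label{eq:ric}
D_+\tR=-b\tR^2+m\Big(\frac{L^2}{2v}-\sigma\Big),\qquad b:=\frac{k-1/v}{2m}=\frac{\rho^2p''}{4mp'} .
\end{equation}
The reflection $(y,u)\mapsto(-y,-u)$ exchanges $R$ and $L$. We use the mirror image of each statement about $R$ without further comment.

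Periodic functions are regarded as functions on $\R$. If $v$ lies in a compact interval $[v_1,v_2]\subset(0,\infty)$, the maximum principle and comparison with $v_1^2-\alpha\partial_y^2$ give
\begin{equation}\label{eq:sigma}
0\le\sigma(y)\le \frac{C}{\sqrt\alpha}\int_\R e^{-v_1|y-y'|/\sqrt\alpha}(R+L)^2\,dy'\le C\|R+L\|_\infty^2 .
\end{equation}

\begin{remark}[Relation to the shock profiles]
The coefficient of $-R^2$ in $D_+R$ is $k/2$ for the Euler equations and $(k-1/v)/2$ for IGR. At the sonic density, the ratio of the second to the first is $a_s/2$, where $a_s$ is the exponent governing the profile singularity in \cite{BTSS}.
\end{remark}

\subsection{Standing assumptions and main theorems}

\begin{assumption}\label{ass}
The pressure is smooth on $(0,\infty)$ with $p'>0$; in three dimensions we also allow $p\equiv0$. The data are smooth, with $\rho_0>0$. In one dimension they are periodic. In three dimensions they are radial, and $(\rho_0-1,u_0)$ is a Schwartz function.
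\end{assumption}

We write $T_\alpha$ for the lifespan of the smooth IGR solution (Lemma~\ref{lem:local}) and $T_*$ for that of the Euler solution with the same data.

\begin{definition}[Cusp]
A one-dimensional IGR solution \emph{forms a cusp} if $T_\alpha<\infty$, the functions $\rho$, $1/\rho$, $u$ are bounded in some spatial H\"older norm on $[0,T_\alpha)$, and $\min_xu_x\to-\infty$ as $t\uparrow T_\alpha$.
\end{definition}

\begin{theorem}[Cusp formation at the Euler shock time]\label{thm:cusp}
Let $p''>0$, and fix one-dimensional data. Suppose that $T_*<\infty$ and that the Euler solution is bounded in some spatial H\"older norm on $[0,T_*)$. Then there are $C,\nu>0$ such that, for all sufficiently small $\alpha>0$, the IGR solution forms a cusp and
\[
|T_\alpha-T_*|\le C\alpha^\nu .
\]
If $p=\kappa\rho^\gamma$ with $\kappa>0$ and $\gamma>1$, the hypotheses hold for every nonconstant real-analytic datum.
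\end{theorem}

Planar solutions give the same conclusion in every dimension. The next theorem shows that $p''$ also decides the fate of small data.

\begin{theorem}[Small-data dichotomy]\label{thm:small}
Fix $\alpha,M,\bar v>0$. Consider data for \eqref{eq:lag} of period $M$, such that $v_0$ has mean $\bar v$ and $\eps_0:=\|\partial_y(v_0,u_0)\|_\infty$ is sufficiently small, depending only on $\alpha,M,\bar v,p$.
\begin{enumerate}
\item[(i)] If $p$ is affine, as for an isothermal gas, then $T_\alpha=\infty$. Moreover $\|\partial_y(v,u)\|_\infty\le C\eps_0$, and the solution converges in $H^1$ to a constant state.
\item[(ii)] If $p''(1/\bar v)>0$ and $\eps_0\ne0$, the solution forms a cusp.
\end{enumerate}
\end{theorem}

\begin{theorem}[Cavitation in three dimensions]\label{thm:cav}
Let $\alpha>0$ and $p=\kappa\rho^\gamma$ with $\kappa\ge0$, $\gamma\ge1$. On $\R^3$ take
\[
\rho_0=1,\qquad u_0(x)=\tfrac A3\,x\,e^{-|x|^2/\ell^2},\qquad A,\ell>0 .
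\]
There are an absolute constant $\mu_0>0$ and a positive function $\kappa_0$ with the following property. If $\mu:=\ell^2/\alpha\le\mu_0$ and $\kappa\le\kappa_0(\mu,\gamma)A^2\ell^2$, then $T_\alpha<2/A<T_*$, and as $t\uparrow T_\alpha$,
\[
\rho(0,t)\asymp(T_\alpha-t)^2,\qquad\|u(\cdot,t)\|_\infty\asymp(T_\alpha-t)^{-2/3}.
\]
\end{theorem}

For $\kappa=0$, \eqref{eq:IGR} is the geodesic equation of the IGR geometry \cite{CS1,TSG}. Theorem~\ref{thm:cav} therefore gives a geodesic of finite lifespan, along which the Jacobian of the flow map becomes infinite.

\begin{remark}[Scope]
In the model of \cite{BTSS}, the barotropic system corresponds to a pressure independent of the internal energy. We do not treat pressures that depend on the internal energy.
\end{remark}

\section{Cusp formation for large data}\label{sec:cusp}

\subsection{The Euler solution up to its first singularity}

The first lemma is classical; the arguments are those of \cite{Lax,CPZ,Chen}.

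\begin{lemma}[Euler bounds]\label{lem:euler}
Let $p''>0$. If $T_*<\infty$, then on $[0,T_*)$ the Euler solution has $v$ in a compact subset of $(0,\infty)$, and
\[
R,L\le C,\qquad \|R\|_\infty+\|L\|_\infty\asymp(T_*-t)^{-1}.
\]
If $p=\kappa\rho^\gamma$ with $\gamma>1$, then $T_*<\infty$ for all nonconstant data.
\end{lemma}

\begin{proof}
The invariants $w_\pm$ are transported and $\int_0^1c\,dv=\infty$, so $v$ is bounded away from zero. Since $D_+R=\frac k2R(L-R)$, the nonnegative quantity $\max(\sup R,\sup L)$ does not increase. Thus $v_t\le C$ and $v\le C(1+t)$. Next,
\[
D_+\frac1{\sqrt c\,R}=\frac{k}{2\sqrt c}\qquad\text{where }R\neq0 .
\]
If $T_*<\infty$, the right side lies between two positive constants. Negative values of $1/(\sqrt cR)$ cannot reach zero before $T_*$, and the gradient is unbounded as $t\uparrow T_*$. These two facts give the two-sided rate.

For $p=\kappa\rho^\gamma$, the right side is a multiple of $v^{(\gamma-3)/4}\gtrsim(1+t)^{-1/2}$, which is not integrable. For nonconstant periodic data, $R$ or $L$ is negative somewhere, so $T_*<\infty$.
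\end{proof}

\begin{lemma}[Analytic data]\label{lem:analytic}
If $p''>0$, $T_*<\infty$, and $p$ and the data are real-analytic, then the Euler solution is bounded in a H\"older norm on $[0,T_*)$.
\end{lemma}

\begin{proof}
\emph{Step 1: hodograph variables.} Label each point of $\R\times[0,T_*)$ by the initial positions $\xi\le\eta$ of the $+$ and $-$ characteristics through it. Let $\Omega$ be the closure of the set of labels. It is compact modulo the period, and with $(\xi,\eta)$ it contains the triangle $\{\xi\le\xi'\le\eta'\le\eta\}$. We have $w_+=w_+(\xi,0)$ and $w_-=w_-(\eta,0)$, and $v$ stays in a compact set. So $c$ is an analytic function of $(\xi,\eta)$ near $\Omega$. From $y_\eta=ct_\eta$ and $y_\xi=-ct_\xi$ we obtain
\[
(ct_\eta)_\xi+(ct_\xi)_\eta=0,\qquad t=0,\quad t_\eta=-t_\xi=\frac1{2c}\quad\text{on }\xi=\eta .
\]
This is a linear hyperbolic problem with analytic coefficients and data. Its Picard iterates converge in a complex neighborhood of each of the triangles, so $t$ is analytic near $\Omega$.

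\step{Step 2: finite order of vanishing.} For $(\xi,\eta)\in\Omega$, the function $t(\cdot,\eta)$ is analytic near $[\xi,\eta]$, and it is nonconstant because $t_\xi\ne0$ on the diagonal. By compactness, there is $n$ such that $\max_{1\le j\le n}|\partial_\xi^jt|\gtrsim1$ on $\Omega$. Taylor's formula and the equivalence of norms on polynomials of degree $n$ show that $t(\cdot,\eta)$ oscillates by $\gtrsim d^n$ on intervals of length $d$. Since $t$ decreases in $\xi$,
\[
t(\xi_1,\eta)-t(\xi_2,\eta)\gtrsim(\xi_2-\xi_1)^n\qquad\text{for }(\xi_1,\eta)\in\Omega,\quad\xi_1\le\xi_2\le\eta .
\]

\step{Step 3: the H\"older bound.} Let $(y_1,t)$ and $(y_2,t)$ have labels $(\xi_i,\eta_i)$, with $0<y_2-y_1\le1$. Follow backward the $-$ characteristic from $y_1$ and the $+$ characteristic from $y_2$. Within time $C(y_2-y_1)$ they either meet, at the point labeled $(\xi_2,\eta_1)$, or reach $t=0$. In both cases $\xi_2-\xi_1\lesssim(y_2-y_1)^{1/n}$. Hence $w_+$, and likewise $w_-$, is uniformly H\"older continuous.
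\end{proof}

\subsection{A blow-up criterion uniform in $\alpha$}

The hypotheses below describe the solution shortly before $T_*$, after its gradient has been rescaled to unit size.

\begin{proposition}[Blow-up criterion]\label{prop:crit}
Let $K\subset(0,\infty)$ be a compact interval on which $b>0$, and let $0<\beta\le1$. There are $\alpha_0,C_0>0$, depending only on $p,K,\beta$, with the following property. If $0<\alpha\le\alpha_0$ and the data, of any period, satisfy
\[
v\in K,\qquad\max(\|\tR\|_\infty,\|\tL\|_\infty)=1,\qquad R,L\le\alpha^\beta,\qquad\sup_a\int_a^{a+1}(|R|+|L|)\,dy\le\alpha^\beta,
\]
then the solution forms a cusp and $T_\alpha\le C_0$.
\end{proposition}

\begin{proof}
Let $K'$ be a compact neighborhood of $K$ on which $b\ge b_0>0$. Fix $q\in(1,2]$ with $(q-1)k\le q/v$ on $K'$, and set
\[
C_0=12/b_0,\qquad\delta=\alpha^{\beta/2},\qquad\eps=\delta^{1/3},\qquad j_*=\lceil(q-1)^{-1}\log_2(1/\alpha)\rceil .
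\]
We use the weights $\omega(y)=\operatorname{sech}(y-a)$, which satisfy $|\omega'|,|\omega''|\le\omega$. Until Step 5, constants are independent of $a$ and $\alpha$, and $\alpha$ is small. Let $T\le\min(T_\alpha,C_0+1)$ be maximal such that $v\in K'$ on $[0,T)$ and
\begin{equation}\label{eq:boot}
Q:=\sup_a\int_0^T\!\!\int\omega\,(R^2+L^2)\,dy\,dt\le\delta .
\end{equation}
We will show that $T\le C_0$ and improve both bounds.

\step{Step 1: variation and interaction.} By \eqref{eq:cons},
\[
\Big|\int\omega f\Big|=\Big|\int\omega''\Sigma\Big|\lesssim\alpha\int\omega\sigma,\qquad
\int\omega\sigma=\int\omega\frac{(R+L)^2}{2v}-\int\omega f .
\]
Absorbing the last term gives
\begin{equation}\label{eq:f}
\int\omega|f|\lesssim\int\omega(R^2+L^2),\qquad\Big|\int\omega f\Big|\lesssim\alpha\int\omega(R^2+L^2).
\end{equation}
Integrate $|L|_t-(c|L|)_y\le|f|$ against $\omega$, first over $\R$ and then over the region to the right of a $+$ characteristic $\Gamma$. In the second case the boundary term is $2c\omega|L|$, and we take $a=\Gamma(0)$. Gronwall's inequality, \eqref{eq:boot} and \eqref{eq:f} give
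\begin{equation}\label{eq:TV}
\int\omega(|R|+|L|)\,dy\lesssim\delta,\qquad\int_\Gamma|L|\,dt\lesssim\delta .
\end{equation}
Since $D_+v=L$, the value of $v$ stays within $C\delta$ of $K$. This improves the first bound.

Let $Y(t,z)$ be the flow of the $+$ characteristics. Along it $\partial_t(RY_z)=fY_z$, and $\omega$ changes by a bounded factor. Thus $|R|Y_z\le G(z):=|R(z,0)|+\int_0^T|f|Y_z\,dt$, where $\int\omega G\,dz\lesssim\delta$. Changing variables from $y$ to $z$ and using \eqref{eq:TV}, we get an interaction estimate of Glimm type \cite{Glimm}:
\begin{equation}\label{eq:glimm}
\int_0^T\!\!\int\omega|R||L|\,dy\,dt\lesssim\delta^2 .
\end{equation}

\step{Step 2: doubling times.} Let $N(t)$ be the maximum of $|\tR|$ and $|\tL|$ over $\R\times[0,t]$. By \eqref{eq:ric}, \eqref{eq:TV} and $\sigma\ge0$, along each $+$ characteristic
\begin{equation}\label{eq:ricint}
\tR(t)\le\tR(s)-b_0\int_s^t\tR^2\,dt'+C\delta N(t),\qquad s\le t .
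\end{equation}
In particular, $R,L\le C\delta N$. Let $t_j$ be the first time at which $N=2^j$, with $t_j=T$ if there is none, and let $I_j=[t_j,t_{j+1})$. These intervals cover $[0,T)$.

If $t_j<T$, the extreme value at $t_j$ must be negative, say $\tR=-2^j$. On the characteristic through that point, \eqref{eq:ricint} gives $\tR\le-2^{j-1}$ throughout $I_j$. A second application gives $-2^{j+1}\le-2^{j-1}-b_04^{j-1}|I_j|$. Hence
\begin{equation}\label{eq:block}
|I_j|\le\frac{6}{b_0}2^{-j},\qquad\text{and on }I_j:\qquad |R|,|L|\lesssim2^j,\qquad R,L\le\Lambda:=\eps2^j .
\end{equation}
Summing in $j$ gives $T\le C_0$. It remains to improve \eqref{eq:boot}.

\step{Step 3: the scales $j<j_*$.} Here we use that $f$ has almost zero mean. Write $z_-=\max(-z,0)$, and on $I_j$ set
\[
V=\int\omega\big[(R+\Lambda)_-+(L+\Lambda)_-\big]dy,\qquad A=\{R<-\Lambda\},\qquad B=\{L<-\Lambda\}.
\]
By \eqref{eq:cons}, $\partial_t(R+\Lambda)_-+\partial_y\big(c(R+\Lambda)_-\big)=-1_A(f+\Lambda c_y)$. With \eqref{eq:TV}, this yields
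\[
V'\le CV+C\Lambda\delta-\int\omega f+\int_{(A\cup B)^c}\omega f-\int_{A\cap B}\omega f .
\]
The first integral is $O(\alpha2^j\delta)=O(\Lambda\delta)$ by \eqref{eq:f} and \eqref{eq:TV}. Outside $A\cup B$ we have $|R|,|L|\le\Lambda$, so $f\le C\Lambda(|R|+|L|)$. On $A\cap B$, \eqref{eq:sigma} gives $-f\le\sigma\lesssim4^j\le\eps^{-2}|R||L|$. Therefore
\[
V'\lesssim V+\eps\delta2^j+\eps^{-2}\int\omega|R||L| .
\]
At each $t_j$ the level $\Lambda$ doubles, so $V$ can only jump down. By \eqref{eq:glimm} and \eqref{eq:block},
\[
V\lesssim\delta^2+j_*\eps\delta+\eps^{-2}\delta^2\lesssim j_*\delta^{4/3}\qquad\text{up to time }t_{j_*}.
\]
Since $|R|\le(R+\Lambda)_-+\Lambda$, we have $\int\omega(R^2+L^2)\lesssim2^j(V+\eps\delta)$ on $I_j$. These scales thus contribute at most $Cj_*^2\delta^{4/3}$ to $Q$.

\step{Step 4: the scales $j\ge j_*$.} Suppose $t_{j_*}<T$. Now $\sigma$ is negligible, and we use an $L^q$ estimate of the kind known for local wave equations \cite{ChenShen,Sug1}. Let $W=\sup_a\int\omega(|R|^q+|L|^q)$. Separating the cases $|R|\le2\Lambda$ and $R<-2\Lambda$, we get from Step 3 and \eqref{eq:TV}
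\begin{equation}\label{eq:W0}
W(t_{j_*})\lesssim2^{(q-1)j_*}\big(j_*\delta^{4/3}+\eps^{q-1}\delta\big).
\end{equation}
By \eqref{eq:basic} and \eqref{eq:cons},
\[
\partial_t|R|^q+\partial_y(c|R|^q)=\tfrac{(q-1)k}2(L-R)|R|^q+q|R|^{q-1}\operatorname{sgn}(R)f .
\]
Where $R<0$, the bound $L\le\Lambda$ gives $(R+L)^2\ge R^2-2\Lambda|R|$. The coefficient of $|R|^{q+1}$ is then $\frac12((q-1)k-q/v)\le0$, so the right side is at most $C\Lambda|R|^q+q\sigma|R|^{q-1}$. Where $0\le R\le\Lambda$, it is at most $C\Lambda R^q+C\Lambda^{q-1}L^2$. In both cases it is bounded on $I_j$ by
\[
C\eps^{q-1}2^j(|R|^q+|L|^q)+q\sigma|R|^{q-1}.
\]
Now $\int\omega|R|^{q-1}\le\int\omega(1+|R|)\lesssim1$. By \eqref{eq:sigma} and the choice of $j_*$,
\[
\|\sigma\|_\infty\lesssim\alpha^{-1/2}2^{(2-q)j}W\le\alpha^{1/2}2^jW .
\]
The derivative of the weight contributes $CW\le C\alpha2^jW$. By Gronwall's inequality, $W$ grows on $I_j$ by a factor at most $\exp(C\eps^{q-1})\le2^{(q-1)/2}$. Hence
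\begin{equation}\label{eq:tail}
\int_{I_j}\!\int\omega(R^2+L^2)\lesssim2^{-(q-1)j}\,2^{(q-1)(j-j_*)/2}\,W(t_{j_*}).
\end{equation}
Summing and using \eqref{eq:W0} and Step 3, we obtain $Q\le C(j_*^2\delta^{1/3}+\eps^{q-1})\delta\le\delta/2$.

\step{Step 5: the cusp.} It follows that $T_\alpha=T\le C_0$. By Lemma~\ref{lem:local}, $N\to\infty$. Step 2 gives a point with $u_y\le-2^j/C$ at every time in $I_j$, so $\min u_x\to-\infty$.

For the H\"older bound, let constants depend on $\alpha$. Let $i\ge j_*$, and let $S$ be an interval of length $O(2^{-i})$. For $t\le t_i$ we have $W\lesssim2^{(q-1)i/2}$, so H\"older's inequality gives
\[
\int_S(|R|+|L|)\,dy\lesssim2^{-(q-1)i/(2q)} .
\]
For $t>t_i$, trace $S$ back to time $t_i$ along either family. Its length remains $O(2^{-i})$, because $T-t_i\lesssim2^{-i}$. The source in \eqref{eq:cons} adds $O(2^{-(q-1)i/2})$, by \eqref{eq:f} and \eqref{eq:tail}. So the same bound holds at time $t$. Since the mean of $u$ is conserved and $v\in K'$, the H\"older norms are bounded.
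\end{proof}

\subsection{The lifespan as $\alpha\to0^+$}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
The last assertion follows from Lemmas~\ref{lem:euler} and \ref{lem:analytic}. Denote the Euler solution by bars and put $\tau=T_*-t$. Below, $a\ge1$ is a constant independent of $\alpha$ that may increase from line to line.

\step{Step 1: comparison with the Euler solution.} Suppose $\|w_\pm-\bar w_\pm\|_{C^1}\le\eta_0$ on $[0,t]$, where $\eta_0$ is small enough to keep $v$ in a fixed compact interval $K$. By Lemma~\ref{lem:euler}, $|R|+|L|\lesssim1/\tau$. Let $N_2=\|R_y\|_\infty+\|L_y\|_\infty$. Differentiating the elliptic equation in \eqref{eq:lag} and applying the maximum principle gives
\[
\alpha^{-1}\|\Sigma_y\|_\infty+\|f_y\|_\infty\lesssim N_2/\tau+\tau^{-3}.
\]
The identity $D_+R_y=-2c_yR_y-c_{yy}R+f_y$ then gives $N_2'\lesssim N_2/\tau+\tau^{-3}$, so $N_2\lesssim\tau^{-a}$. The same bound holds for the Euler solution. Next,
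\[
D_+(w_+-\bar w_+)=-(c-\bar c)\bar R-\Sigma_y ,
\]
so Gronwall's inequality gives $\|w_\pm-\bar w_\pm\|_\infty\lesssim\alpha\tau^{-a}$. By interpolation,
$\|w_\pm-\bar w_\pm\|_{C^1}\lesssim\sqrt\alpha\,\tau^{-a}$.
Set $\nu=1/(4a)$. For small $\alpha$, continuity and Lemma~\ref{lem:local} show that the IGR solution exists and satisfies the assumed bound up to $t_1=T_*-\alpha^\nu$.

\step{Step 2: rescaling.} At time $t_1$ we have $N_1:=\max(\|\tR\|_\infty,\|\tL\|_\infty)\asymp\alpha^{-\nu}$ and $R,L\le C$. Let $\beta_0\le1$ be the H\"older exponent of the Euler solution. On an interval $S$ of length $1/N_1$,
\[
\int_S|R|\le\Big|\int_SR\Big|+2C|S|\lesssim\alpha^{\nu\beta_0}.
\]
In the variables $(N_1y,N_1(t-t_1))$ the parameter is $N_1^2\alpha\asymp\alpha^{1-2\nu}$, and Proposition~\ref{prop:crit} applies with $\beta=\nu\beta_0/2$. The solution therefore forms a cusp, and $t_1<T_\alpha\le t_1+C_0/N_1$.
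\end{proof}

\section{Small data at fixed $\alpha$}\label{sec:small}

The forcing $L^2/(2v)-\sigma$ in \eqref{eq:ric} has no sign. For small waves, however, the contribution of $L$ cancels over an acoustic period, and the remaining contribution of $R$ is negative.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Constants depend only on $\alpha,M,\bar v,p$. Fix a small $\eps>0$ and then take $\eps_0\ll\eps$. Let $T'\in(0,\infty]$ be the first time at which $\max(\|\tR\|_\infty,\|\tL\|_\infty)=\eps$. Put $\bar c=c(\bar v)$, $\tau=M/\bar c$ and $t_n=n\tau$. Let $R_n,L_n$ be the values of $R,L$ at $t_n$, and set $E_n=\int_0^M(R_n^2+L_n^2)\,dy$.

We consider only $n$ with $t_n\le T'$. By \eqref{eq:ric}, \eqref{eq:sigma} and conservation of the mean of $v$, the solution exists on $[t_n,t_{n+2}]$, with $|R|+|L|+|v-\bar v|\lesssim\eps$. In particular $b\ge0$ there.

\step{Step 1: approximation by free waves.} On $[t_n,t_{n+2}]$, integrate $(L^2)_t-(cL^2)_y=c_yL^2+2Lf$ over a period, and also to the right of a $+$ characteristic $\Gamma$ as in \eqref{eq:TV}. With \eqref{eq:sigma}, this gives
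\begin{equation}\label{eq:window}
\int_0^M(R^2+L^2)\,dy=(1+O(\eps))E_n,\qquad\|\sigma\|_\infty+\int_\Gamma L^2\,dt\lesssim E_n .
\end{equation}
The characteristic flows starting at $t_n$ satisfy $Y_\pm(t,z)=z\pm\bar c(t-t_n)+O(\eps)$ in $C^1$. By \eqref{eq:ric},
\begin{equation}\label{eq:free}
R(Y_+(t,z),t)=(1+O(\eps))R_n(z)+O(E_n),\qquad E_n\lesssim\eps E_n^{1/2}.
\end{equation}
Let $G$ be the periodic kernel of $(1-\alpha\bar v^{-2}\partial_y^2)^{-1}$. It is Lipschitz and strictly positive, with integral one. The resolvent identity gives $\sigma=G*(R+L)^2/(2\bar v)+O(\eps E_n)$.

\step{Step 2: a decreasing quantity.} Let $A_n(\Gamma)$ be the average of $\tR$ along $\Gamma$ over $[t_n,t_{n+1}]$. Then $A_{n+1}-A_n=\int_\Gamma\chi D_+\tR\,dt$, where $\chi$ is the hat function of height one on $[t_n,t_{n+2}]$. Consider
\[
\mathcal I=\int_\Gamma\chi\,\big(L^2-G*(R+L)^2\big)\,dt .
\]
First replace $R,L$ by the free waves $R_n(y-\bar c(t-t_n))$, $L_n(y+\bar c(t-t_n))$, and $\Gamma$ by the line $z+\bar c(t-t_n)$, where $z=\Gamma(t_n)$. The bracket is then $\tau$-periodic, so integrating against $\chi$ equals integrating over one period. The two $L^2$ terms cancel, and the cross term vanishes because $L_n$ has mean zero. The result is $-\tau(G*R_n^2)(z)$.

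This replacement changes $\mathcal I$ by $O(\eps E_n)$. To see this, use the label of the $-$ characteristic as the variable in the first term, and both characteristic labels as the variables in the second. These changes of variables are $O(\eps)$-close in $C^1$ to the free ones, the functions $\chi$ and $G$ are Lipschitz, and \eqref{eq:free} applies.

By \eqref{eq:ric}, therefore, $A_{n+1}-A_n\le-2c_0\|R_n\|_{L^2}^2+C\eps E_n$ for some $c_0>0$. Let $S_n$ be the sum of $A_n(\Gamma)$ and the corresponding average of $\tL$ along a $-$ characteristic $\Gamma'$. For small $\eps$ and every pair $(\Gamma,\Gamma')$,
\begin{equation}\label{eq:mono}
S_{n+1}\le S_n-c_0E_n .
\end{equation}

\step{Step 3: summability.} Given $n$, choose $\Gamma$ and $\Gamma'$ through zeros of $R_n$ and $L_n$. Then $S_n\ge-CE_n$ by \eqref{eq:free}, so \eqref{eq:mono} gives $\sum_{i<n}E_i\le C_1(\eps_0+E_n)$. Fix an integer $n_0\ge4C_1$. For small $\eps$, \eqref{eq:window} gives $E_n\le2E_{n-i}$ for $i\le\min(n,n_0)$. If $n\ge n_0$, the term $C_1E_n$ can thus be absorbed on the left. If $n<n_0$, then $E_n\lesssim\eps_0^2$. Hence
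\begin{equation}\label{eq:sum}
\sum_{t_n\le T'}E_n\lesssim\eps_0 .
\end{equation}
By \eqref{eq:window}, the forcing in \eqref{eq:ric} has $L^1$ norm $O(\eps_0)$ along each characteristic up to $T'$.

\step{Step 4: the affine case.} If $b=0$, then $|\tR|,|\tL|\le C\eps_0<\eps$. So $T'=\infty$, and the solution is global by Lemma~\ref{lem:local}. Since $E_n\to0$ and the means are conserved, (i) follows.

\step{Step 5: the convex case.} Now let $b\ge b_0>0$, and suppose $T'=\infty$. Along each characteristic, $\tR$ is bounded and $D_+\tR+b\tR^2$ is integrable. Thus $\tR^2$ is integrable and $\tR$ converges, necessarily to zero. So $S_n\to0$, and \eqref{eq:mono} gives $S_0\ge0$ for every pair of characteristics. Taking $\Gamma'$ through a zero of $L_0$ and using \eqref{eq:free}, we find $R_0\ge-CE_0$ everywhere. Since $R_0$ has mean zero, $\|R_0\|_{L^1}\lesssim E_0$, and likewise for $L_0$. Then $E_0\le C\eps E_0$, so the data are constant, contrary to hypothesis.

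Hence $T'<\infty$. At that time $R,L\le C\eps_0$ and $\int_0^M(R^2+L^2)\lesssim\eps_0$, by Step 3. In the variables $(\eps y,\eps(t-T'))$ the parameter is $\eps^2\alpha$, and the last two quantities in the hypothesis of Proposition~\ref{prop:crit} are at most $C\sqrt{\eps_0}/\eps$. The proposition applies with $\beta=1$ if first $\eps$, and then $\eps_0$, is small. This proves (ii).
\end{proof}

\section{Cavitation in three dimensions}\label{sec:cav}

In the variables $(x/\ell,At)$, we may assume $A=\ell=1$. Then $\mu=1/\alpha$ is small, and $\kappa\ge0$ is small in terms of $\mu$ and $\gamma$. The notation of the one-dimensional problem is no longer in force. Constants in $\lesssim$ and $\asymp$ are absolute unless stated otherwise.

\subsection{The radial equations}

Label particles by their initial positions $Y\in\R^3$, and put $y=|Y|$. All derivatives are now taken in $(Y,t)$. Let $r(y,t)$ be the current radius, and set $J=r/y$ and $F=r^2r_t$. Conservation of mass and momentum, and the wave equation \eqref{eq:wave}, read
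\begin{equation}\label{eq:radial}
\begin{gathered}
r^3=3\int_0^y\frac{s^2}\rho\,ds,\qquad F=-\int_0^y\frac{s^2\rho_t}{\rho^2}\,ds,\qquad(p+\Sigma)_y=-\frac{y^2r_{tt}}{r^2},\\
\rho_{tt}=\rho^2\dv(J^4\nabla p)+\mu\Sigma .
\end{gathered}
\end{equation}
Initially $\rho_t=-\phi$, where $\phi=\dv u_0=(1-\frac23y^2)e^{-y^2}$. With $\hat y=\min(y,1)$, we have $1-\phi\asymp\hat y^2$. Put
\[
\Pi=\rho^2\dv(J^4\nabla p)-\mu(p-\kappa).
\]
Differentiate the wave equation in $y$, use $r_{tt}/r^2=(F/r^4)_t+2F^2/r^7$, and integrate in time:
\begin{equation}\label{eq:h}
\rho_{ty}=-\phi'-\frac{\mu y^2F}{r^4}+h,\qquad
h:=\frac\mu3ye^{-y^2}-2\mu\int_0^t\frac{y^2F^2}{r^7}\,dt'+\int_0^t\Pi_y\,dt' .
\end{equation}
Integrating from $y=\infty$ gives
\begin{equation}\label{eq:chi}
\rho_t=\chi-\phi-H,\qquad\chi:=\mu\int_y^\infty\frac{s^2F}{r^4}\,ds,\qquad H:=\int_y^\infty h\,ds .
\end{equation}

Define $\lambda(t)>0$, $n(y,t)$ and a local length scale $\varrho$ by
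\[
\lambda^2=\rho(0,t),\qquad\rho=\lambda^2+t(1-\phi)+n,\qquad\varrho=\Big(\lambda^2+\frac{y^2}{1+y^2}\Big)^{1/2}\asymp\lambda+\hat y .
\]
Fix $\eta\in(0,\frac14)$ with $8\eta\hat y^2\le1-\phi$, and write $\jb y=(1+y^2)^{1/2}$. Our bootstrap assumptions on an interval $[0,T)$ are
\begin{equation}\label{eq:B}
|n|\le\eta\hat y^2,\qquad|h|\le\hat y\varrho^{-1/2},\qquad|H|\le\tfrac12\jb y^{-4}.
\end{equation}

\subsection{The rate of cavitation}

\begin{lemma}[Motion of the core]\label{lem:core}
Assume \eqref{eq:B} with $\mu$ small, and put $\omega=y^3/(\lambda+y)^3$. Then $\lambda^2+t\le5/4$, and
\begin{equation}\label{eq:core}
\rho\asymp\varrho^2,\qquad J\asymp\varrho^{-2/3},\qquad-\frac{d\lambda}{dt}\asymp\frac1{\lambda+\mu},\qquad|F|\lesssim\frac\omega{\lambda+\mu},\qquad|\rho_y|\lesssim\hat y .
\end{equation}
For $y\le1$ we also have $|\rho_t|\lesssim\varrho/\mu$, and $F\gtrsim\omega/\mu$ once $\lambda\le\mu$.
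\end{lemma}

\begin{proof}
\emph{Step 1: geometry.} Letting $y\to\infty$ gives $|\lambda^2+t-1|\le\eta$. If $t\le1/4$, then $\lambda^2\ge1/2$. If $t\ge1/4$, then $t(1-\phi)+n\asymp\hat y^2$. In both cases $\rho\asymp\varrho^2$. Integration gives $r^3\asymp y^3\varrho^{-2}$, and
\[
I(y):=\int_0^ys^2\rho^{-2}\,ds\asymp\omega/\lambda\qquad(y\le1).
\]
With $\bar F=\sup_y|F|/\omega$, it follows that
\begin{equation}\label{eq:flux}
y^2|F|r^{-4}\lesssim\bar F\,\hat y\varrho^{-1/3}\jb y^{-2},\qquad|\chi|\lesssim\mu\bar F .
\end{equation}

\step{Step 2: the volume flux.} Let $\zeta=-\rho_t(0,t)$. For $y\le1$, \eqref{eq:h}, \eqref{eq:B} and \eqref{eq:flux} give the first bound below, and \eqref{eq:radial} then gives the second:
\begin{equation}\label{eq:inner}
|\rho_t+\zeta|\lesssim(1+\mu\bar F)y^2\varrho^{-1/2},\qquad|F-\zeta I|\lesssim(1+\mu\bar F)\,\omega .
\end{equation}
For $y\ge1$, set $B=-\int_y^\infty s^2\rho^{-2}(\phi+H)\,ds=O(1/y)$. By \eqref{eq:radial} and \eqref{eq:chi},
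\[
\big(\rho^2y^{-2}(F-B)_y\big)_y=\mu y^2r^{-4}F .
\]
Thus $F\le0$ at an interior maximum of $F-B$, and $F\ge0$ at an interior minimum. Since $F-B\to0$ at infinity,
\begin{equation}\label{eq:outer}
\min(F(1),0)-C\le F\le\max(F(1),0)+C\qquad(y\ge1).
\end{equation}
Together these bounds give $\bar F\lesssim1+|\zeta|/\lambda+\mu\bar F$. Hence $\bar F\lesssim1+|\zeta|/\lambda$.

\step{Step 3: the equation at the origin.} By \eqref{eq:chi}, $\zeta+\chi(0)=1+H(0)\in[\frac12,\frac32]$. Using \eqref{eq:flux} and Step 2, we get $|\zeta|\gtrsim\lambda/(\lambda+\mu)$. Since $\zeta(0)=1$, continuity gives $\zeta>0$.

If $\zeta/\lambda$ exceeds a large absolute constant, \eqref{eq:inner} gives $F\gtrsim\zeta\omega/\lambda$ for $y\le1$, and \eqref{eq:outer} gives $F\ge-C$ for $y\ge1$. Then $\chi(0)\ge\mu\zeta/(C\lambda)-C\mu$, so $\zeta\lesssim\lambda/(\lambda+\mu)$. Otherwise this upper bound is immediate, because $\lambda+\mu\lesssim1$. Therefore
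\[
-2\lambda\,\frac{d\lambda}{dt}=\zeta\asymp\frac{\lambda}{\lambda+\mu},\qquad\bar F\lesssim\frac1{\lambda+\mu}.
\]
When $\lambda\le\mu$ we have $\zeta/\lambda\asymp1/\mu$, so the first alternative holds and gives the lower bound for $F$. The bound for $\rho_t$ follows from \eqref{eq:inner}. Finally, $|\rho_{ty}|\lesssim\hat y\lambda^{-1/2}$ and $dt\lesssim|d\lambda|$, so $|\rho_y|\lesssim\hat y$.
\end{proof}

\subsection{The pressure is a perturbation}

The next lemma is trivial when $\kappa=0$. For $\kappa>0$, we let a norm with $k$ derivatives grow like a power of $1/\lambda$ that is independent of $k$, and then interpolate. This device comes from the study of Big Bang singularities \cite{FRS}.

\begin{lemma}[Pressure estimate]\label{lem:pressure}
Assume \eqref{eq:B} with $\mu$ small. If $\kappa$ is small in terms of $\mu$ and $\gamma$, then
\[
|\Pi|\le C_{\mu,\gamma}\,\kappa\lambda^{-1/2}\jb y^{-4},\qquad|\Pi_y|\le C_{\mu,\gamma}\,\kappa\lambda^{-1/2}\hat y\varrho^{-2/3}.
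\]
\end{lemma}

\begin{proof}
In this proof all constants may depend on $\mu$ and $\gamma$.

\step{Step 1: pointwise bounds.} Let $\mathcal L=1-\alpha\rho^2\dv(J^4\nabla\,\cdot\,)$. Then $\mathcal L\chi=\phi+H$ by \eqref{eq:radial} and \eqref{eq:chi}, and $\mathcal L\Sigma=\alpha\rho g$ by \eqref{eq:IGR}. We have $\rho^2J^4\lesssim1$ and $|yJ_y|=|\rho^{-1}J^{-2}-J|\lesssim J$. So for a large constant $\Lambda$, the function $\psi=(\Lambda^2+y^2)^{-2}$ satisfies $\mathcal L\psi\ge\psi/2$. By the maximum principle, $\mathcal L^{-1}$ preserves bounds of the form $C\jb y^{-4}$.

The source $g$ is a quadratic form in $\rho_t/\rho$ and $r_t/r=F/r^3$. Applying the maximum principle first to $\chi$ and then to $\Sigma$, and using Lemma~\ref{lem:core}, we obtain
\begin{equation}\label{eq:low}
|\rho_t|\lesssim\varrho\jb y^{-4},\qquad|\rho-1|\lesssim\jb y^{-4},\qquad|r_t/r|\lesssim\varrho^{-1}\jb y^{-3},\qquad|\Sigma|\lesssim\jb y^{-4}.
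\end{equation}

\step{Step 2: estimates on rescaled balls.} At a fixed time, cover $\R^3$ by the central ball $B(0,\lambda)$ and by balls $B(Y_i,d_i)$ with $|Y_i|\ge\lambda$ and $d_i=\frac14\min(|Y_i|,1)$, whose doubles have bounded overlap. On the double of a ball of radius $d$ we have $\varrho\asymp d$. Rescale this ball to unit size, put $w=\jb{Y_i}^{-4}$ (with $w=1$ for the central ball), and set
\[
\hat\rho=\frac\rho{d^2},\quad\hat J=d^{2/3}J,\quad\hat\psi=\frac{\lambda\rho_t}{d^2},\quad\hat\nu=\frac{\lambda r_t}r,\quad\hat\Sigma=\frac{\lambda^2\Sigma}{d^2},\quad\hat g=\lambda^2g .
\]
Derivatives and norms of these functions refer to the rescaled variable. The functions $\hat\rho$ and $\hat J$ are uniformly Lipschitz and comparable to one. By \eqref{eq:low},
\[
\operatorname{osc}\hat\rho+|\hat\psi|+|\hat\Sigma|+|\hat g|\lesssim w,\qquad|\hat\nu|\lesssim w^{3/4}.
\]
Let $X_j=w+\|\nabla\hat\rho\|_{H^{j-1}}+\|\hat\psi\|_{H^j}$, with norms taken on the doubled ball.

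Let $\mathcal Hf(Y)=3\int_0^1s^2f(sY)\,ds$. By \eqref{eq:radial}, $J^3=\mathcal H(1/\rho)$ and $r_t/r=-\mathcal H(\rho_t/\rho^2)/(3J^3)$. For radial $f$, on each rescaled ball,
\[
\|\mathcal Hf\|_{H^j}\le C_j\big(\|\mathcal Hf\|_\infty+\|f\|_{H^j}\big),
\]
and the same holds in $C^j$. On the central ball this follows from Minkowski's inequality. On the others it follows from $y\partial_y\mathcal Hf=3(f-\mathcal Hf)$. Moser's product estimates now give
\[
\|\hat J\|_{H^j}\le C_j(1+\|\nabla\hat\rho\|_{H^{j-1}}),\qquad\|\hat\nu\|_{H^j}\le C_j(w^{3/4}+X_j),\qquad\|\hat g\|_{H^j}\le C_jX_j .
\]
The elliptic equation becomes $\dv(\hat J^4\nabla\hat\Sigma)=d^{2/3}(\mu\hat\Sigma/\hat\rho^2-\hat g/\hat\rho)$. Interior estimates give first $|\nabla\hat\Sigma|\lesssim w$. Induction on shrinking balls, with Moser's estimates, then gives on the unit ball
\begin{equation}\label{eq:Sk}
\|\hat\Sigma\|_{H^k}\le C_kX_{k-1}\le\theta\big(\|\nabla^k\hat\rho\|_{L^2}+\|\nabla^k\hat\psi\|_{L^2}\big)+C_{k,\theta}\,w
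\end{equation}
for all $k\ge6$ and $\theta>0$. The last inequality is interpolation on the doubled ball.

\step{Step 3: the energy.} Write the wave equation as
\[
\rho_{tt}=\dv(a\nabla\rho)-2a|\nabla\rho|^2/\rho+\mu\Sigma,\qquad a=\kappa\gamma\rho^{\gamma+1}J^4\asymp\kappa\varrho^{2\gamma-2/3}.
\]
Since $\gamma\ge1$, we have $a/\varrho^2\lesssim\kappa/\lambda^2$. By \eqref{eq:low}, $|a_t|\lesssim a/\lambda$. For $Z\in\R^3$ define
\[
W=\jb Z^8e^{-|Y-Z|}\varrho^{2k-4},\qquad E=\int W\big(\lambda^{-2}|\nabla^k\rho|^2+|\nabla^k\rho_t|^2+a|\nabla^{k+1}\rho|^2\big)\,dY .
\]
Differentiating $k$ times gives $(\partial_t^2-\dv a\nabla)\nabla^k\rho=\mathcal R+\mu\nabla^k\Sigma$, where $\mathcal R$ contains the commutator and the derivatives of the quadratic term. On a ball of the cover, put $\bar a=\kappa d^{2\gamma-8/3}\lambda^2\lesssim\kappa$. Moser's estimates and Step 2 bound the rescaled $L^2$ norm of $\lambda^2d^{k-2}\mathcal R$ by
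\[
C_k\bar a\|\nabla\hat\rho\|_{H^k}\le C_k\sqrt\kappa\,\big(w+\|\nabla^k\hat\rho\|_{L^2}+\sqrt{\bar a}\,\|\nabla^{k+1}\hat\rho\|_{L^2}\big).
\]
Square this bound and \eqref{eq:Sk}, multiply by $\jb Z^8e^{-|Y_i-Z|}d_i^3$, and sum over the cover. The derivative norms sum to at most $C_k\lambda^2E$, and the terms $w^2$ sum to at most $C$. If $\theta$ and $\kappa$ are small in terms of $k$, we obtain
\[
\|\mathcal R+\mu\nabla^k\Sigma\|_{L^2(W\,dY)}\le\lambda^{-1}E^{1/2}+C_k\lambda^{-2}.
\]
Moreover, $W_t\le0$ because $\lambda$ decreases, and $\sqrt a\,|\nabla W|\le Ck\sqrt\kappa\,W/\lambda\le W/\lambda$. Multiplying the differentiated equation by $W\nabla^k\rho_t$ and integrating therefore gives
\[
\frac{dE}{dt}\le\frac{A_1}\lambda E+\frac{C_k}{\lambda^3},\qquad E(0)\le C_k,
\]
uniformly in $Z$, with $A_1$ independent of $k$. Since $dt\lesssim|d\lambda|$, the energy grows at most like a power of $1/\lambda$ that is independent of $k$. Taking $Z$ at the center of a ball and using $d\gtrsim\lambda$, we find
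$\|\nabla^k\hat\rho\|_{L^2}\le C_kw\lambda^{-A_2}$,
with $A_2$ independent of $k$.

\step{Step 4: interpolation.} Fix $k\ge8A_2+6$; this fixes the smallness of $\kappa$. The Gagliardo--Nirenberg inequality and $\operatorname{osc}\hat\rho\lesssim w$ give
\[
|\nabla^j\hat\rho|\lesssim w\lambda^{-jA_2/(k-3/2)}\lesssim w\lambda^{-j/8},\qquad|\nabla^j\hat J|\lesssim\lambda^{-j/8}\qquad(1\le j\le4).
\]
Now $\Pi=\kappa d^{2\gamma-2/3}\hat\rho^2\dv(\hat J^4\nabla\hat\rho^\gamma)-\mu\kappa(d^{2\gamma}\hat\rho^\gamma-1)$. With \eqref{eq:low}, this gives the bound for $\Pi$, and also
\[
\varrho|\nabla\Pi|+\varrho^2|\nabla^2\Pi|\lesssim\kappa\lambda^{-1/2}\varrho^{4/3}.
\]
The first term gives the bound for $\Pi_y$ when $y\ge\lambda$. The second gives it when $y\le\lambda$, since $\nabla\Pi(0)=0$.
\end{proof}

\subsection{Formation of vacuum}

\begin{proof}[Proof of Theorem~\ref{thm:cav}]
\emph{Step 1: closing the bootstrap.} The bounds \eqref{eq:B} hold with room to spare at $t=0$. Assume that they hold on $[0,T)$. We use Lemma~\ref{lem:core}, in particular $dt\asymp(\lambda+\mu)|d\lambda|$ and the fact that $\varrho\ge\lambda$ decreases in time. For $y\le1$,
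\[
\mu\int_0^t\frac{y^2F^2}{r^7}\,dt'\lesssim\int_0^t\frac{\mu\,y\varrho^{-4/3}}{(\lambda+\mu)^2}\,dt'
\lesssim y\varrho^{-1/2}\int_0^2\frac{\mu\,ds}{(s+\mu)s^{5/6}}\lesssim\mu^{1/6}y\varrho^{-1/2}.
\]
For $y\ge1$, the left side is $O(\mu^{1/6}y^{-5})$. By Lemma~\ref{lem:pressure} and the integrability of $\lambda^{-2/3}$, the pressure contributes at most $C_{\mu,\gamma}\kappa\hat y\varrho^{-1/2}$ to $h$ and $C_{\mu,\gamma}\kappa\jb y^{-4}$ to $H$. For small $\kappa$, therefore,
\[
|h|\lesssim\mu^{1/6}\hat y\varrho^{-1/2},\qquad|H|\lesssim\mu^{1/6}\jb y^{-4}.
\]
By \eqref{eq:chi}, $n_t=(\chi-H)(y)-(\chi-H)(0)$. Hence \eqref{eq:flux} gives
\[
|n_t|\lesssim\hat y^2\Big(\mu^{1/6}\lambda^{-1/2}+\frac{\mu\lambda^{-1/3}}{\lambda+\mu}\Big),\qquad\text{and so}\qquad|n|\lesssim\mu^{1/6}\hat y^2 .
\]
For $\mu\le\mu_0$, this improves all three bounds in \eqref{eq:B}. The solution is smooth, radial and rapidly decaying, so the weighted suprema in \eqref{eq:B} are continuous in time. Thus \eqref{eq:B} holds on all of $[0,T_\alpha)$.

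\step{Step 2: the singularity.} Lemma~\ref{lem:core} gives $T_\alpha\le5/4$. If $\lambda$ had a positive limit at $T_\alpha$, then \eqref{eq:core} and \eqref{eq:low} would bound $\rho$, $1/\rho$ and the Eulerian gradients of $\rho$ and $u$. This contradicts Lemma~\ref{lem:local}. So $\lambda\to0$, and \eqref{eq:core} gives $\lambda\asymp(T_\alpha-t)/\mu$ near $T_\alpha$. This is the stated rate for the density. Also $|u|=|F|/r^2\lesssim\mu^{-1}\varrho^{-2/3}$, with a matching lower bound at $y=\lambda$. This is the stated rate for the velocity.

\step{Step 3: the Euler solution.} For $\kappa=0$, the Euler flow is $r=y+\frac t3ye^{-y^2}$. It is a diffeomorphism for $t\le2$, because $(\frac13ye^{-y^2})'>-\frac12$. For $\kappa>0$, put $\pi=\int_1^\rho\sqrt{p'(s)}\,ds/s$. In Eulerian coordinates the Euler equations take the symmetric form
\[
D_t\pi+c\dv u=0,\qquad D_tu+c\nabla\pi=0,\qquad c=\sqrt{\kappa\gamma}+\tfrac{\gamma-1}2\pi,\qquad\pi|_{t=0}=0 .
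\]
At $\kappa=0$, this system is solved by $\pi=0$ and the pressureless velocity. Continuous dependence on the parameter $\sqrt{\kappa\gamma}$ gives a smooth solution on $[0,2]$ for small $\kappa$. Its density is positive because $\dv u$ is bounded. Hence $T_*>2$.
\end{proof}

\section{Conclusion}

We showed that smooth IGR solutions need not exist globally, through two different mechanisms. A strictly convex pressure leaves part of the Euler steepening intact, and cusps form at a time that converges to the Euler shock time. For small periodic data, an affine pressure removes this mechanism. In three dimensions, the regularization itself can turn a smooth expansion at a scale below $\sqrt\alpha$ into a vacuum singularity.

The density stays bounded in both singularities, so neither is a collision of particles. The cusps show that the long-time dynamics of IGR with $p''>0$, including the stability of the profiles in \cite{BTSS}, must be studied in a class of weak solutions. Continuation past the singularities, large isothermal data in one dimension, and pressures that depend on the internal energy are not addressed here.

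\begin{thebibliography}{99}\small

\bibitem{Ball} J.~M. Ball, \emph{Discontinuous equilibrium solutions and cavitation in nonlinear elasticity}, Philos. Trans. Roy. Soc. London Ser. A, 306 (1982), pp.~557--611.

\bibitem{HIGR} W.~Barham, B.~K. Tran, B.~S. Southworth, and F.~Sch\"afer, \emph{Hamiltonian information geometric regularization of the compressible Euler equations}, arXiv:2512.13948.

\bibitem{BTSS} W.~Barham, B.~K. Tran, B.~S. Southworth, and F.~Sch\"afer, \emph{Shock solutions for the one-dimensional information geometric regularization of compressible flow}, arXiv:2607.12693.

\bibitem{BLM} M.~Bauer, A.~Le~Brigant, and C.~Maor, \emph{A Riemannian viewpoint on the Amari--Cencov $\alpha$-connections and Proudman--Johnson equations}, arXiv:2508.00371.

\bibitem{CS1} R.~Cao and F.~Sch\"afer, \emph{Information geometric regularization of the barotropic Euler equation}, arXiv:2308.14127.

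\bibitem{CS2} R.~Cao and F.~Sch\"afer, \emph{Information geometric regularization of unidimensional pressureless Euler equations yields global strong solutions}, arXiv:2411.15121.

\bibitem{Chen} G.~Chen, \emph{Optimal time-dependent lower bound on density for classical solutions of 1-D compressible Euler equations}, Indiana Univ. Math. J., 66 (2017).

\bibitem{CPZ} G.~Chen, R.~Pan, and S.~Zhu, \emph{Singularity formation for the compressible Euler equations}, SIAM J. Math. Anal., 49 (2017).

\bibitem{ChenShen} G.~Chen and Y.~Shen, \emph{Existence and regularity of solutions in nonlinear wave equations}, Discrete Contin. Dyn. Syst., 35 (2015).

\bibitem{FRS} G.~Fournodavlos, I.~Rodnianski, and J.~Speck, \emph{Stable Big Bang formation for Einstein's equations: the complete sub-critical regime}, J. Amer. Math. Soc., 36 (2023).

\bibitem{GHZ} R.~T. Glassey, J.~K. Hunter, and Y.~Zheng, \emph{Singularities of a variational wave equation}, J. Differential Equations, 129 (1996), pp.~49--78.

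\bibitem{Glimm} J.~Glimm, \emph{Solutions in the large for nonlinear hyperbolic systems of equations}, Comm. Pure Appl. Math., 18 (1965), pp.~697--715.

\bibitem{GCJ} B.~Guelmame, D.~Clamond, and S.~Junca, \emph{Hamiltonian regularisation of the unidimensional barotropic Euler equations}, arXiv:2402.15261.

\bibitem{KKS} Y.~Kim, B.~Kwon, and W.~Shim, \emph{Asymptotic self-similar blow-up for the regularized Saint-Venant equations}, arXiv:2604.03188.

\bibitem{Lax} P.~D. Lax, \emph{Development of singularities of solutions of nonlinear hyperbolic partial differential equations}, J. Math. Phys., 5 (1964), pp.~611--613.

\bibitem{LPP} J.-G. Liu, R.~L. Pego, and Y.~Pu, \emph{Well-posedness and derivative blow-up for a dispersionless regularized shallow water system}, Nonlinearity, 32 (2019), 4346.

\bibitem{Majda} A.~Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.

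\bibitem{NRSV} I.~Neal, C.~Rickard, S.~Shkoller, and V.~Vicol, \emph{A new type of stable shock formation in gas dynamics}, arXiv:2303.16842.

\bibitem{RWBS} A.~Radhakrishnan, B.~Wilfong, S.~H. Bryngelson, and F.~Sch\"afer, \emph{Shocks without shock capturing: Information geometric regularization of finite volume methods for Navier--Stokes-like problems}, arXiv:2604.06546.

\bibitem{Sug1} Y.~Sugiyama, \emph{Formation of singularities for a family of 1D quasilinear wave equations}, arXiv:2203.04807.

\bibitem{Sug2} Y.~Sugiyama, \emph{Large data global well-posedness for a one-dimensional quasilinear wave equation}, arXiv:2605.01814.

\bibitem{TSG} S.~Taylor, R.~J. Spiteri, and S.~Gaudreault, \emph{Thermodynamically constrained information geometric regularization for compressible flows}, arXiv:2604.27286.

\bibitem{Wilfong} B.~Wilfong et al., \emph{Simulating many-engine spacecraft: Exceeding 1 quadrillion degrees of freedom via information geometric regularization}, in Proceedings of SC25, 2025.

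\end{thebibliography}

\appendix
\section{Local existence and continuation}\label{app}

\begin{lemma}[Local theory]\label{lem:local}
Under Assumption~\ref{ass}, for each $\alpha>0$ the system \eqref{eq:IGR} has a unique maximal smooth solution on an interval $[0,T_\alpha)$, which stays in the same class as the data. If $T_\alpha<\infty$, then
\[
\mathcal N=\|\rho\|_{W^{1,\infty}}+\|1/\rho\|_\infty+\|Du\|_\infty
\]
is unbounded on $[0,T_\alpha)$.
\end{lemma}

\begin{proof}
The system is the Euler system with the force $-\Phi$, where $\Phi=\rho^{-1}\nabla\Sigma$. Let constants depend on $\alpha$ and on a bound for $\mathcal N$. The Lax--Milgram theorem gives $\|\Sigma\|_{H^1}\lesssim\|Du\|_{L^2}$. The maximum principle and interior elliptic estimates give $\|\Sigma\|_{W^{1,\infty}}\lesssim1$. In both symmetry classes $\Phi$ is curl-free, and
\[
\dv\Phi=\Sigma/(\alpha\rho)-g,\qquad\nabla\Sigma=\rho\Phi .
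\]
Induction on $k$ with Moser's estimates gives
\[
\|\Phi\|_{H^k}\le C_k\big(\|\rho-1\|_{H^{k-1}}+\|u\|_{H^k}\big).
\]
The same argument applied to differences shows that $\Phi$ is locally Lipschitz from $H^{k-1}\times H^k$ to $H^k$ for $k\ge4$. Thus $\Phi$ is a term of order zero, and the usual iteration and energy estimates \cite[Chapter~2]{Majda} apply. If $p'>0$, they are carried out in $H^k\times H^k$ with the Euler symmetrizer. If $p\equiv0$, they are carried out in $H^{k-1}\times H^k$ for the two transport equations.

While $\mathcal N$ is bounded, these estimates are linear in the highest norm, which gives the continuation criterion. They remain valid with weights whose logarithms have small derivatives, such as bounded truncations of $\jb{\eps x}^n$ with $\eps$ small. This propagates Schwartz decay.
\end{proof}

\end{document}
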